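\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\newcommand{\alg}{\textbf{Overlap-EDF}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{Optimal Multiprocessor Real-Time Scheduling:\\ Five Preemptions per Job Are Enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the sporadic scheduling problem with implicit deadlines, $n$ tasks with rates $u_1,\ldots,u_n\le 1$ share $m$ identical processors, where $\sum_i u_i\le m$. Each task releases jobs online, and each job of task $i$ must execute for a $u_i$ fraction of the time between its release and its deadline. An algorithm is called optimal if it meets every deadline on every such input.

On one processor, Earliest Deadline First is optimal and makes at most one preemption per job on average. Optimal multiprocessor algorithms have been known since the 1990s, and a long line of work has tried to reduce the number of preemptions that they make. The best bound so far is the $O(\log m)$ preemptions per job of the \textbf{RUN} algorithm, which applies to periodic tasks. It has remained open whether the dependence on $m$ can be removed.

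We show that it can. We give an optimal online algorithm for sporadic tasks that makes at most $5N$ preemptions on any sequence of $N$ jobs, counting every migration as a preemption. If all rates are at most $1/2$, the bound improves to $3N$. The algorithm can be implemented with $O(\log n)$ operations per job. Thus, for any number of processors and at full utilization, the overheads of uniprocessor scheduling can be matched up to a constant factor.
\end{abstract}

\section{Introduction}

A basic problem in real-time scheduling is to run $n$ recurring \defn{tasks} on $m$ identical processors. Task $i$ has a \defn{rate} (or utilization) $u_i\in(0,1]$ and releases a sequence of \defn{jobs}. A job $x$ has a release time $r_x\ge0$ and a deadline $d_x>r_x$. It must receive $u_i|W_x|$ units of processing during its \defn{window} $W_x=[r_x,d_x)$. The windows of each task are disjoint, and finitely many jobs are released in any bounded interval. Time is continuous. A job may be interrupted and resumed on any processor, but it may not use two processors at once. The scheduler knows the rates in advance, and learns of a job and its deadline when the job is released.

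A task whose windows all have the same length is a \defn{sporadic} task with implicit deadlines \cite{Mok83}. If there are also no gaps between its windows, it is \defn{periodic} \cite{LiuLa73}. The condition $\sum_i u_i\le m$ is necessary for all release patterns to be schedulable, and we assume it throughout. An algorithm that always meets all deadlines under this condition is called \defn{optimal}.

Interrupting a job is costly in practice, so optimal algorithms are compared by how often they do it. A \defn{run} of a job is a maximal interval during which it executes on one processor. A job with $k$ runs is \defn{preempted} $k-1$ times. Every migration between processors counts as a preemption, so our upper bounds cover migrations too. As is customary, the number of \defn{preemptions per job} is the total number of preemptions divided by the number of jobs. (No bound can hold for each job separately; see the proof of Theorem~\ref{thm:lower}.)

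For $m=1$, Liu and Layland \cite{LiuLa73} showed that \textbf{Earliest Deadline First} (\textbf{EDF}) is optimal. Since \textbf{EDF} preempts only when a job is released, it makes at most one preemption per job, and a priority queue implements it in $O(\log n)$ time per job. For $m>1$, however, running the $m$ jobs with the earliest deadlines can fail when the total rate is barely above $1$ \cite{DhallLi78}. Davis and Burns \cite{DavisBu11} survey the large literature on the multiprocessor case.

\subsection{The search for an optimal algorithm with few preemptions}

The \textbf{Pfair} algorithms \cite{BaruahCoPl96,SrinivasanAn06} achieve optimality by keeping every task close to its proportional share at every time quantum. They may therefore preempt at every quantum. Later algorithms \cite{ZhuMoMe03,ChoRaJe06,LevinFuSa10} enforce proportional shares only at deadlines. Each deadline still affects every task, which leads to bounds that are linear in $n$ per job.

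A second approach gives up utilization in exchange for fewer preemptions. For periodic tasks, the \textbf{EKG} algorithm of Andersson and Tovar \cite{AnderssonTo06} makes at most $2k$ preemptions per job when the total rate is at most $mk/(k+1)$. It becomes optimal at $k=m$, where the bound is $2m$. Andersson and Bletsas \cite{AnderssonBl08,BletsasAn11} obtained trade-offs for sporadic tasks, and stated the challenge of minimizing preemptions and migrations for a given utilization guarantee.

The best bound at full utilization is due to Regnier, Lima, Massa, Levin, and Brandt \cite{RegnierLiMa13}. Their algorithm \textbf{RUN} is optimal for periodic tasks and makes $O(\log m)$ preemptions per job. It made fewer than $3$ per job in all of their simulations. An extension of \textbf{RUN} to sporadic tasks \cite{BaldovinNeVa14} covers most task sets, but not all. The algorithms \textbf{U-EDF} \cite{NelissenBeNe12} and \textbf{QPS} \cite{MassaLiRe16} are optimal for sporadic tasks and also do well in simulations, and simple heuristics come close to full utilization in experiments \cite{BrandenburgGu16}. To our knowledge, though, no optimal online algorithm has been proved to make $o(\log m)$ preemptions per job, even for periodic tasks.

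\subsection{Our Results}

Call a task and its jobs \defn{light} if its rate is at most $1/2$, and \defn{heavy} otherwise.

We begin with an algorithm, \alg, for systems with at most one heavy task. It cuts each job into at most three pieces at the moment of release, and then schedules the pieces by their deadlines. We prove that it meets all deadlines and makes at most $3$ preemptions per job (Theorem~\ref{thm:light}).

We then extend the algorithm to arbitrary rates. This gives our main result: \emph{there is an optimal online algorithm that makes at most $5$ preemptions per job} (Theorem~\ref{thm:main}). The bound is in terms of the jobs that are actually released, and does not depend on $m$, on $n$, or on the lengths of the windows. A simple example shows that no constant below $1$ is possible (Theorem~\ref{thm:lower}). The worst-case number of preemptions per job needed for optimality is therefore $\Theta(1)$. We do not determine the best constant.

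Finally, we show that the algorithm can be implemented with $O(\log n)$ operations per job (Theorem~\ref{thm:time}).

\subsection{The Relationship to Earlier Algorithms}

Several ingredients of the algorithm are known. Filling the processors in turn, and passing the excess of each to the next, goes back to McNaughton \cite{McNaughton59} and is the basis of \textbf{EKG}. From \textbf{QPS} \cite{MassaLiRe16} we take the idea of keeping the excess of a processor below the rates of its tasks, so that outside help is unnecessary while one of those tasks is inactive. We handle heavy tasks by scheduling their idle time, which is the duality used in \textbf{RUN} \cite{RegnierLiMa13}.

The difficulty in such schemes is that a job shared by two processors must not run on both at once. Earlier algorithms ensure this by making one processor, or one level of a hierarchy, respect the deadlines of another. A single deadline can then cause preemptions on every processor of an \textbf{EKG} group, or at every level of \textbf{RUN}.

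In \alg, the work that a processor passes on is determined by just two of its own tasks, and does not depend on the work that it receives. Deadlines therefore do not travel along the chain of processors. In exchange, a processor has no control over when its neighbor runs the shared job, and may be left with nothing to do at those times. The main step of the analysis, Lemma~\ref{lem:potential}, shows that the second of the two tasks always makes up for this loss.

\section{Overlap-EDF}\label{sec:light}

This section treats systems in which all tasks, except possibly one, are light. The exception will be needed in Section~\ref{sec:heavy}.

\begin{theorem}\label{thm:light}
Suppose that $\sum_i u_i\le m$ and that at most one task is heavy. Then \alg{} meets all deadlines on $m$ processors, and makes at most $3N$ preemptions on any sequence of $N$ jobs.
\end{theorem}

We say that a job is \defn{active} throughout its window, whether or not it has finished. Jobs with the same release time are released one after another in an arbitrary order.

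\paragraph{Assigning tasks.}
The algorithm works with logical processors $P_1,P_2,\ldots$. Sort the tasks by non-increasing rate, and set $f_0=0$. For $i=1,2,\ldots$, as long as tasks remain or $f_{i-1}>0$, open processor $P_i$. Assign tasks to it in order until their total rate $U_i$ satisfies $f_{i-1}+U_i\ge1$ or no tasks remain. Define the \defn{excess} of $P_i$ to be
\[
f_i=\max(0,\;f_{i-1}+U_i-1).
\]
Let $P_M$ be the last processor opened, so that $f_M=0$. The total rate equals $(M-1)+f_{M-1}+U_M>M-1$, and hence $M\le m$.

If $f_i>0$, then $f_i$ is smaller than the last rate assigned to $P_i$, and thus smaller than the rate of every task of $P_i$. Moreover, $P_i$ then has at least two tasks. For $i=1$, this holds because $f_0=0$. For $i>1$, we have $f_{i-1}<1/2$ by induction, and the tasks of $P_i$ are light, so one task cannot produce an excess. Whenever $f_i>0$, we fix any two tasks of $P_i$ and call them its \defn{pair}.

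\paragraph{Cutting jobs.}
A \defn{piece} $q$ of a job is placed on one logical processor. It has a window $W_q$, a rate $\rho_q$, and $\rho_q|W_q|$ units of work. Its deadline is the right endpoint of $W_q$.

Suppose that a task of $P_i$ with rate $u$ releases a job $x$. If the task belongs to the pair of $P_i$, and the other task of the pair already has an active job $y$, then $x$ is \defn{split}. We call
\[
I=W_x\cap W_y=[r_x,e),\qquad e=\min(d_x,d_y),
\]
the \defn{overlap} of $x$, and create the following pieces:
\begin{itemize}
\item an \defn{export} on $P_{i+1}$, with window $I$ and rate $f_i$;
\item a \defn{head} on $P_i$, with window $I$ and rate $u-f_i$;
\item if $e<d_x$, a \defn{tail} on $P_i$, with window $[e,d_x)$ and rate $u$.
\end{itemize}
A job that is not split forms a single piece on $P_i$, with window $W_x$ and rate $u$. Either way, the pieces of $x$ have total work $u|W_x|$. All of them are \defn{released} at time $r_x$. In particular, a tail is allowed to execute before its window begins.

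For example, with five tasks of rate $2/5$, processor $P_1$ gets three tasks and has excess $1/5$. If its pair releases jobs $y$ and $x$ with windows $[0,10)$ and $[5,20)$, then the export, head, and tail of $x$ have $1$, $1$, and $4$ units of work.

\paragraph{Selecting jobs.}
Order the pieces on each processor by deadline. Break ties in favor of heads, and then by task index. We write $q\prec p$ if $q$ comes before $p$. At every moment, the algorithm applies the following rule.
\begin{quote}
For $i=M,M-1,\ldots,1$, processor $P_i$ \defn{picks} the first released, unfinished piece on $P_i$ whose job has not already been picked, if there is one.
\end{quote}
Picked pieces are processed at unit speed, and their jobs are called \defn{selected}. At most $m$ jobs are selected at a time. A job keeps its physical processor for as long as it stays selected, and a newly selected job takes any free physical processor. Thus a job that passes directly from one logical processor to another is not interrupted.

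\medskip

The pieces depend only on the input, and not on the schedule, so the analysis may refer to pieces that have not yet been released. We first record their basic properties.

\begin{claim}\label{clm:structure}
The following hold for every processor $P_i$.
\begin{enumerate}
\item[(a)] The overlaps of the split jobs of $P_i$ are pairwise disjoint.
\item[(b)] For every head $h$ on $P_i$, there is a piece $q$ on $P_i$, released no later than $h$, with $q\succ h$, $W_q\supseteq W_h$, and $\rho_q\ge f_i$. We call the piece constructed below the \defn{reserve} of $h$.
\item[(c)] For every interval $J$, we have $\sum_{q\text{ on }P_i}\rho_q\,|W_q\cap J|\le|J|$.
\end{enumerate}
\end{claim}

\begin{proof}
Each overlap is the intersection of two windows, one from each task of the pair. Only the later of the two jobs is split on account of the other, so different overlaps come from different choices of two windows. The windows of a task are disjoint, and (a) follows.

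For (b), let $h$ be the head of $x$, with $W_h=W_x\cap W_y$. If $y$ is not split, let $q$ be its only piece. If $y$ is split, then its own overlap is disjoint from $W_h$ by (a). In this case $y$ has a tail whose window contains $W_h$, and we let $q$ be that tail. In both cases $\rho_q$ is the rate of a task of $P_i$, which exceeds $f_i$. The deadline of $q$ is no earlier than that of $h$, and $q$ is not a head, so $q\succ h$.

For (c), it suffices to show that, for each time $s$, the pieces on $P_i$ whose windows contain $s$ have total rate at most $1$. Each task of $P_i$ contributes at most its rate. By (a), the exports from $P_{i-1}$ contribute at most $f_{i-1}$. These bounds sum to at most $1+f_i$, so we are done if $f_i=0$. Otherwise, consider the pair. If one of its tasks has no active job at time $s$, then that task contributes nothing, which saves more than $f_i$. If both have active jobs, then the later one was split and $s$ lies in its overlap. That job contributes only the rate of its head, which saves $f_i$.
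\end{proof}

Fix a processor $P_i$, a piece $p$ on it, and let $D$ be the deadline of $p$. For a time $s$, we define three quantities.
\begin{itemize}
\item $B_p(s)$ is the remaining work, at time $s$, of the pieces $q\preceq p$ on $P_i$ that have been released by time $s$.
\item $A(s,D)$ is the sum of $\rho_q\,|W_q\cap(-\infty,D)|$ over all pieces $q$ on $P_i$ that are released after time $s$.
\item If $p$ is a head whose reserve has been released by time $s$, then $E_p(s)$ is the remaining work of the export of the same job. (An unreleased export has all of its work remaining.) In all other cases, $E_p(s)=0$.
\end{itemize}
The \defn{potential} of $p$ is
\[
\Phi_p(s)=B_p(s)+A(s,D)+E_p(s).
\]
The next lemma says that the potential never exceeds the time left until the deadline. Its proof looks back to the last moment at which no urgent work was being done, as in the analysis of \textbf{EDF} by Liu and Layland \cite{LiuLa73} and its version for cup games by Kuszmaul \cite{Kuszmaul22}. In those settings no urgent work is pending at such a moment. Here some may be, and we control it with the potential of an earlier piece.

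\begin{lemma}\label{lem:potential}
Suppose that every export from $P_i$ to $P_{i+1}$ finishes by its deadline. Let $p$ be a piece on $P_i$ with deadline $D$. At every time $s<D$ at which $p$ is unfinished (released or not),
\[
\Phi_p(s)\le D-s.
\]
\end{lemma}

\begin{proof}
Only finitely many pieces precede $p$, so by induction we may assume the lemma for all pieces $h\prec p$.

We first check that $\Phi_p$ never increases. Processing can only decrease it, so consider the release of a piece $q$ on $P_i$. If $q\preceq p$, then the work of $q$ moves from $A$ to $B_p$. If $q$ is the reserve of $p$, then $E_p$ rises by $f_i|W_p|$. By Claim~\ref{clm:structure}(b), $A$ drops by at least this much and $B_p$ is unchanged. Any other release can only decrease $A$.

Call a time \defn{busy} if $P_i$ picks a piece $q\preceq p$, or if $p$ is a head and $P_{i+1}$ picks the export of the same job. Call all other times, including negative times, \defn{quiet}. During busy times, $B_p$ or $E_p$ decreases at unit speed.

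It is enough to prove the bound at quiet times. Indeed, let $s$ be busy, and let $s_0$ be the supremum of the quiet times before $s$. The piece $p$ is unfinished at every quiet time $s'\le s_0$, and so
\[
\Phi_p(s)\le\Phi_p(s')-(s-s_0)\le(D-s')-(s-s_0).
\]
Since $s'$ can be taken arbitrarily close to $s_0$, we obtain $\Phi_p(s)\le D-s$.

So let $s$ be quiet. Then $P_i$ passes over every released, unfinished piece $q\preceq p$. It passes over a piece only when $P_{i+1}$ has picked the export of the same job. Hence, if $B_p(s)>0$, all the work counted in $B_p(s)$ belongs to the head and tail of a single job $x$, whose export is picked at time $s$. Exports finish by their deadlines, so $s$ lies in the overlap $[r_x,e)$ of $x$.

If $p$ is a head, then it has not been released by time $s$, since otherwise it would belong to $x$ and $s$ would be busy. Therefore, whenever $E_p(s)>0$, the reserve $q^*$ of $p$ has been released, and
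\begin{equation}\label{eq:reserve}
W_p\subseteq W_{q^*}\cap(s,D)\qquad\text{and}\qquad E_p(s)=f_i|W_p|\le\rho_{q^*}|W_p|.
\end{equation}
There are now two cases.

\paragraph{Case 1: No head contributes to \boldmath$B_p(s)$.}
Let $J=[s,D)$. We bound each part of $\Phi_p(s)$ by terms of the sum in Claim~\ref{clm:structure}(c).
\begin{itemize}
\item $A(s,D)$ is the sum of $\rho_q|W_q\cap J|$ over the unreleased pieces $q$.
\item If $B_p(s)>0$, then it is the remaining work of the tail $q$ of $x$. The window of $q$ begins at $e>s$ and ends by $D$, so $B_p(s)\le\rho_q|W_q\cap J|$.
\item If $E_p(s)>0$, then $E_p(s)\le\rho_{q^*}|W_{q^*}\cap J|$ by \eqref{eq:reserve}.
\end{itemize}
No piece is used twice: the tail and the reserve have both been released, and the tail satisfies $q\preceq p$ while $q^*\succ p$. Claim~\ref{clm:structure}(c) now gives $\Phi_p(s)\le D-s$.

\paragraph{Case 2: The head \boldmath$h$ of $x$ contributes to $B_p(s)$.}
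Since $h$ has been released, $h\ne p$. Thus $h\prec p$, and the deadline $e$ of $h$ satisfies $s<e\le D$. Let $w>0$ be the remaining work of $h$. The inductive hypothesis gives
\begin{equation}\label{eq:first}
w+A(s,e)\le\Phi_h(s)\le e-s.
\end{equation}
We bound the rest of $\Phi_p(s)$ as in Case 1, but with $J=[e,D)$. The difference $A(s,D)-A(s,e)$ is the sum of $\rho_q|W_q\cap J|$ over the unreleased pieces. If $B_p(s)-w>0$, then it is the remaining work of the tail of $x$, whose window lies in $J$. If $E_p(s)>0$, then $W_p$ is an overlap that begins after $s$. It is disjoint from $[r_x,e)$ by Claim~\ref{clm:structure}(a), so it lies in $J$, and \eqref{eq:reserve} gives $E_p(s)\le\rho_{q^*}|W_{q^*}\cap J|$. Again no piece is used twice, so
\begin{equation}\label{eq:second}
\bigl(B_p(s)-w\bigr)+\bigl(A(s,D)-A(s,e)\bigr)+E_p(s)\le D-e.
\end{equation}
Adding \eqref{eq:first} and \eqref{eq:second} yields $\Phi_p(s)\le D-s$.
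\end{proof}

We turn to preemptions. An \defn{event} is the release of a job, together with all of its pieces, or the completion of a piece. Simultaneous events are handled one at a time, completions first, and the physical processors are reassigned after the last of them. The selected jobs are determined by the released, unfinished pieces, so they change only at events.

One event can change the picks of many logical processors. A standard alternating-path argument for greedy matchings (see, e.g., \cite{BirnbaumMa08}) shows that the set of selected jobs nevertheless changes very little.

\begin{lemma}\label{lem:stable}
Each event removes at most one job from the selected set and adds at most one. If the event is the release of a job $x$, and $x$ is not selected immediately afterwards, then the selected set does not change.
\end{lemma}

\begin{proof}
Let each processor rank the jobs that have a released, unfinished piece on it, according to their first such piece. In its turn, the processor takes the highest-ranked job that is still available.

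Execute the selection rule twice in lockstep, once before the event and once after it. Let $X$ and $X'$ be the sets of released jobs, finished or not, that have not yet been taken in the two executions. We claim that a turn in which both executions use the same ranking does not increase $|X'\setminus X|$. The only job that can enter $X'\setminus X$ is the job $y$ taken from $X$. It enters only if $y\in X'$ and a different job $y'$ is taken from $X'$. But then $y'$ outranks $y$, so $y'\notin X$, and $y'$ leaves $X'\setminus X$. By symmetry, such a turn does not increase $|X\setminus X'|$ either.

If the event is the completion of a piece on $P_i$, then only the ranking of $P_i$ changes. We have $X=X'$ before the turn of $P_i$. Both differences have size at most $1$ after that turn, and hence also at the end.

If the event is the release of $x$, then initially $X'=X\cup\{x\}$. Both executions may use the new rankings, because $x\notin X$. At the end, therefore, $X\subseteq X'$ and $|X'\setminus X|\le1$. So no job other than $x$ becomes selected, and at most one job ceases to be selected. If $x$ is not selected, then $X'\setminus X=\{x\}$ and nothing changes.
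\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:light}]
We show that all pieces on $P_i$ meet their deadlines, for $i=M,M-1,\ldots,1$ in turn. The hypothesis of Lemma~\ref{lem:potential} holds for $P_M$, which exports nothing, and it holds for $i<M$ by the previous step. So a released piece with deadline $D$ has at most $D-s$ work remaining at each time $s<D$, and it finishes by time $D$. Two pieces of one job are never picked at the same time. Hence every job $x$ of rate $u$ is selected for exactly $u|W_x|$ time, all within $W_x$.

A run ends only when its job leaves the selected set. By Lemma~\ref{lem:stable}, the number of runs is at most the number of events. Each job accounts for one release and at most three completions. Thus there are at most $4N$ runs, and at most $3N$ preemptions.
\end{proof}

For periodic tasks with small rates, the count approaches that of \textbf{EDF}. Suppose that all rates are at most $1/k$ for an integer $k\ge2$. Then a processor with positive excess has at least $k$ tasks, and we may take the two with the longest periods as its pair. Over a common multiple of the periods, at most a $2/k$ fraction of the jobs are split. An unsplit job accounts for only two events, so there are at most $1+4/k$ preemptions per job.

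\section{Heavy Tasks}\label{sec:heavy}

When there are many heavy tasks, a single task may be enough to overfill a processor, and then there is no pair. We deal with this by replacing groups of heavy tasks with light ones.

\begin{theorem}\label{thm:main}
There is a deterministic online algorithm that meets all deadlines on $m$ processors whenever $\sum_i u_i\le m$. On any sequence of $N_\ell$ light jobs and $N_h$ heavy jobs, it makes at most $3N_\ell+5N_h$ preemptions.
\end{theorem}

Partition the heavy tasks into \defn{bundles} greedily, closing a bundle as soon as the sum of $1-u$ over its rates $u$ reaches $1/2$. Each term is below $1/2$, so the sum stays below $1$. Give each bundle a \defn{proxy} task of rate
\[
g=1-\sum_{i\text{ in the bundle}}(1-u_i)\in(0,1].
\]
Every proxy is light, except possibly that of the last bundle. A bundle of $k$ tasks has total rate $k-1+g$. The light tasks and the proxies therefore have total rate at most
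\[
m'=m-\sum_{\text{bundles}}(k-1),
\]
and we run \alg{} on them with $m'$ processors.

The jobs of a proxy are generated as follows. Whenever a release at time $t$ gives all $k$ tasks of the bundle an active job, the proxy releases a job with window $[t,e)$, where $e$ is the earliest deadline of those $k$ jobs. These \defn{proxy windows} are disjoint. The same $k$ jobs are active throughout a proxy window, and at most $k-1$ jobs of the bundle are active at any time outside the proxy windows.

For a heavy job $x$, write $u_x$ for the rate of its task. At its release, $x$ receives $(1-u_x)|W_x|$ units of \defn{credit}, which is the time that it can afford to wait. Each bundle lists its active jobs by deadline, breaking ties by task index, and selects jobs by three rules.
\begin{enumerate}
\item Outside the proxy windows, select all active jobs.
\item In a proxy window, while \alg{} selects the proxy job, select all $k$ active jobs.
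\item In a proxy window, while the proxy job is not selected, the first job in the list with positive credit \defn{rests}, and spends credit at unit speed. Select the other $k-1$ jobs.
\end{enumerate}
To make Rule 3 well defined, let the last job in the list rest if no job has credit. The next lemma shows that no time is ever spent in this situation.

The jobs selected by the bundles, together with the real light jobs selected by \alg, number at most $m'+\sum(k-1)=m$. They are assigned to physical processors as before. A selected job that has already received all of its processing leaves its processor idle.

\begin{lemma}\label{lem:credit}
No heavy job rests for longer than its initial credit.
\end{lemma}

\begin{proof}
Fix a bundle, and let $c_x(t)$ be the credit of job $x$ at time $t$. We maintain the following invariant at all times $t$ that are not interior to a proxy window: for every suffix $S$ of the list,
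\begin{equation}\label{eq:credit}
\sum_{x\in S}c_x(t)\ge\sum_{x\in S}(1-u_x)(d_x-t).
\end{equation}

As time passes outside the proxy windows, the left side is constant and the right side does not increase. Jobs that reach their deadlines leave from the front of the list, which creates no new suffix. When a job is released, each suffix of the new list is a suffix of the old list, possibly with the new job inserted, and the new job contributes equally to both sides.

It remains to consider a proxy window $[t,e)$, with list $L$. By Theorem~\ref{thm:light}, the proxy job is selected for exactly $g(e-t)$ time. So Rule 3 applies for a total time of
\[
(1-g)(e-t)=\sum_{x\in L}(1-u_x)(e-t).
\]
Since $d_x\ge e$ for all $x\in L$, inequality \eqref{eq:credit} with $S=L$ shows that the available credit covers this time. It also shows that the credit left at time $e$ satisfies
\begin{equation}\label{eq:left}
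\sum_{x\in L}c_x(e)\ge\sum_{x\in L}(1-u_x)(d_x-e).
\end{equation}
Now let $S$ be a suffix of $L$. If no job of $S$ rested during $[t,e)$, then the credit of $S$ is unchanged, and \eqref{eq:credit} holds at time $e$. If some job of $S$ rested, then every job before $S$ had run out of credit. So $S$ holds all of the remaining credit, and \eqref{eq:credit} at time $e$ follows from \eqref{eq:left}.

The invariant is thus preserved, and all resting time is paid for with credit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Light jobs meet their deadlines by Theorem~\ref{thm:light}. A heavy job $x$ is selected throughout its window except when it rests. By Lemma~\ref{lem:credit}, it is selected for at least $u_x|W_x|$ time, so it meets its deadline too.

The selected set now changes at four kinds of events. Simultaneous events are handled one at a time, in the order of the cases below. We show that each event removes at most one real job from the selected set. Note that deselecting a proxy job deselects exactly one real job, and selecting a proxy job deselects none.

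\paragraph{Case 1: A piece is completed.}
By Lemma~\ref{lem:stable}, at most one light or proxy job is deselected.

\paragraph{Case 2: A heavy job runs out of credit.}
The selection made by \alg{} is unchanged. At most one other job of the bundle starts to rest.

\paragraph{Case 3: A heavy job reaches its deadline.}
If this ends a proxy window, then all pieces of the proxy job have already been completed. So the selection made by \alg{} is unchanged. The remaining active jobs of the bundle are all selected by Rule 1, and only the expiring job can be removed.

\paragraph{Case 4: A real job is released.}
If the job is light, we apply Lemma~\ref{lem:stable}. If it is heavy and does not open a proxy window, then nothing is deselected. Otherwise, we regard the release of the proxy job as part of the same event. If the proxy job is selected, then no job of its bundle is deselected, and Lemma~\ref{lem:stable} allows at most one deselection elsewhere. If the proxy job is not selected, then one job of its bundle rests, and Lemma~\ref{lem:stable} shows that nothing changes elsewhere.

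\medskip

A light job accounts for at most four events, as before. A heavy job accounts for at most six: its release, the exhaustion of its credit, its deadline, and the completions of at most three pieces of the proxy job that its release creates. Each maximal interval during which a job is selected contains at most one of its runs. Hence there are at most $4N_\ell+6N_h$ runs, and at most $3N_\ell+5N_h$ preemptions.
\end{proof}

The same count applies to infinite job sequences. All events charged to a job occur in the closure of its window. So the number of preemptions in any time interval is at most six times the number of jobs whose closed windows meet that interval. The theorem also covers jobs that turn out to need less processing than declared. The algorithm leaves their unused time idle, which creates no additional runs.

The following example shows that Theorem~\ref{thm:main} is tight up to the value of the constant, even for offline schedules.

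\begin{theorem}\label{thm:lower}
For every $m\ge1$ and $\varepsilon>0$, there are sporadic tasks of total rate $m$, and a sequence of their jobs, for which every schedule that meets all deadlines has at least $1-\varepsilon$ preemptions per job.
\end{theorem}

\begin{proof}
Let $K$ be a positive integer and let $\delta=1/(4K)$. Take $m-1$ tasks of rate $1$ and one task of rate $1-\delta$, each releasing a single job with window $[0,2K)$. Let $x$ be the job of rate $1-\delta$. A final task of rate $\delta$ releases $K$ short jobs, with windows $[2j,2j+1)$ for $0\le j<K$.

The jobs of rate $1$ occupy $m-1$ processors throughout, so $x$ must wait while a short job executes. On the other hand, $x$ can wait for only $2K\delta=1/2$ time in total, so it executes in each of the $K$ intervals $[2j+1,2j+2)$. Thus $x$ is preempted at least $K-1$ times. There are $K+m$ jobs, and $(K-1)/(K+m)\to1$ as $K\to\infty$.
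\end{proof}

\section{A Logarithmic-Time Implementation}

Applying the selection rule from scratch at every event means visiting every logical processor. We now show how to avoid this. We count each arithmetic operation or comparison on times and rates as one operation.

\begin{theorem}\label{thm:time}
After $O(n\log n)$ preprocessing operations, the algorithm of Theorem~\ref{thm:main} can be implemented with $O(\log n)$ operations per event, and hence per job.
\end{theorem}

\begin{proof}
We may assume that $m\le n$. The bundles and the task assignment take $O(n\log n)$ operations to compute. We keep the released, unfinished pieces of each logical processor in a balanced search tree. We do the same for the active jobs of each bundle, for those among them with positive credit, and for the deadlines of all active heavy jobs. Free physical processors are kept in a stack. What remains is to detect when a piece is completed or a credit runs out, and to find the changes in the selection made by \alg.

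\paragraph{One bit per processor.}
Let $\sigma_i=1$ if $P_{i+1}$ picks an export from $P_i$, and let $\sigma_i=0$ otherwise. In particular, $\sigma_M=0$. Since overlaps are disjoint and deadlines are met, at most one released job of $P_i$ has an unfinished export. If $\sigma_i=0$, then $P_i$ picks its first piece. If $\sigma_i=1$, it picks its first piece that does not belong to that job, which is among its first three pieces. Thus $\sigma_{i-1}=\varphi_i(\sigma_i)$ for a map $\varphi_i\colon\{0,1\}\to\{0,1\}$ that can be read off from the pieces on $P_i$ and its unfinished export.

We keep a \defn{timer} for the remaining work of each released, unfinished piece on $P_i$. For each bundle whose proxy is assigned to $P_i$, we also keep a timer for the credit of its first job with positive credit. Whether a timer is running is a function of $\sigma_i$, which we call its \defn{gate}. Likewise, each task of $P_i$ has a gate that says whether it has a selected job.

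An event changes the data of at most two logical processors and at most one bundle. On each processor, only two pieces are candidates to be picked, and only their jobs and the exporting job are candidates to be selected. So an event creates, deletes, or resets $O(1)$ timers and changes $O(1)$ gates and maps. These are found with $O(\log n)$ operations in the search trees.

\paragraph{The tree.}
Build a fixed balanced binary tree with $O(n)$ leaves. For $i=M,\ldots,1$ in order, it has leaves for the tasks and timers of $P_i$, followed by a leaf for $\varphi_i$. (Two timer leaves per task, one per bundle, and one for the export from $P_{i-1}$ suffice. Unused timers have value $\infty$.) Imagine a bit that enters the first leaf with value $0$ and passes along the leaves, changing only when a map $\varphi_i$ is applied to it. The bit entering the leaves of $P_i$ is then $\sigma_i$. Each node stores:
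\begin{enumerate}
\item[(a)] the map from the bit entering its subtree to the bit leaving it;
\item[(b)] for each of the four functions $\gamma\colon\{0,1\}\to\{0,1\}$, the smallest timer in its subtree whose gate, expressed as a function of the entering bit, is $\gamma$;
\item[(c)] for each value of the entering bit, whether some task in its subtree has a gate value that differs from a selection status recorded at its leaf;
\item[(d)] a pair $(t_0,t_1)$, where $t_b$ is time that elapsed while the entering bit was $b$ and that has not yet been passed on to the node's children.
\end{enumerate}
To apply a pair $(t_0,t_1)$ to a node, subtract $t_0\gamma(0)+t_1\gamma(1)$ from each entry $\gamma$ of (b), and add the pair to (d). To pass the pair in (d) on to the children, apply it to the first child, translate it through that child's map (a), apply the result to the second child, and reset (d) to zero. Once this is done, (a)--(c) can be recomputed from the children. Each of these steps takes $O(1)$ operations. Hence a leaf can be read or changed with $O(\log n)$ operations, by passing pairs down the path to it and then recomputing upwards.

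To let time $\Delta$ elapse, apply $(\Delta,0)$ to the root. The time until the next timer expires is the smallest root entry in (b) with $\gamma(0)=1$. Any timer that has reached zero is located by one descent along the entries (b). After the $O(1)$ leaf updates for an event, at most two tasks have an incorrect recorded status, by Lemma~\ref{lem:stable}. Each is located by one descent along the entries (c), and is then corrected. This identifies the light and proxy jobs that enter or leave the selection, and the bundle lists then identify the real jobs to start and stop.
\end{proof}

\end{document}
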